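# The Complexity of Computing Invariant Distributions of Reflected Brownian Motions and Queueing Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Jackson networks and their Brownian models have an explicit stability criterion, but their steady state performance must be computed numerically. We show that this computation is intractable in general, even at low accuracy. For some constant $c_0>1$, it is NP-hard to approximate the mean number of jobs within the factor $c_0$ in a feedforward generalized Jackson network with constant interarrival and service times. The same holds for nondegenerate Brownian models of such networks. For Harrison–Reiman reflected Brownian motions with general covariance, approximation within any constant factor is NP-hard. Under the gap exponential time hypothesis, no algorithm can avoid a cost that grows as a power of $1/(1-\rho)$, where $\rho$ is the largest traffic intensity. We also show that heavy traffic alone does not cause this difficulty. An Euler scheme with suitably chosen steps approximates all stationary mean workloads, at a cost that is independent of the drift and polynomial in the dimension, the relative accuracy and one parameter measuring cancellation in the noise. When the correlations are nonnegative or well conditioned, this is a fully polynomial randomized approximation scheme for every routing matrix and every stable drift.

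**Keywords:** reflected Brownian motion, generalized Jackson networks, invariant measures, Euler scheme, hardness of approximation.

## 1. Introduction

A generalized Jackson network consists of single server stations with renewal arrivals, independent service times and Markovian routing. In heavy traffic its queue lengths are approximated by a reflected Brownian motion (RBM) in the orthant [25], and the approximation extends to the steady state [17]. Outside special cases, neither model has an explicit invariant distribution.

Many procedures have been proposed to fill this gap.

- Decomposition formulas [26, 28] and asymptotic product forms [12] are quick to evaluate.
- The projection method of Dai and Harrison [11], and recent neural network methods [13], start from the equation that characterizes the invariant measure.
- Budhiraja, Chen and Rubenthaler [7] proposed Monte Carlo simulation as a way to reach high dimensions, and proved consistency of an Euler scheme with decreasing steps.

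The dependence on dimension has since been quantified. Building on convergence rate estimates such as those of [2], Blanchet, Chen, Glynn and Si [5] estimate stationary expectations with a nearly linear number of Gaussian variables. They assume uniform bounds on the routing matrix, the variances and the spare capacities. Without such bounds, direct simulation becomes slow. Already for one queue, the required run length grows like $(1-\rho)^{-2}$ [27].

This leaves a basic question. Is there any method that approximates the steady state of every stable network of this kind in polynomial time? We show that there is none unless P = NP, and we identify the feature of the data that is responsible.

The closest intractability results known to us concern other problems. Optimal control of multiclass networks is complete for exponential time [23]. Exact questions about stationary probabilities of general constrained random walks are undecidable [16]. Exact worst case bounds for feedforward networks with several flows are NP-hard to compute [6]. The networks below have one class of jobs, no control and no adversary, and a rough approximation of a mean is all that is requested.

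We now describe the diffusion. Let $B$ be a Brownian motion in $\mathbb R^m$ with covariance $\Sigma$. The RBM with data $(\theta,\Sigma,R)$ solves the Skorokhod problem
$$Z(t)=Z(0)+\theta t+B(t)+RY(t)\in\mathbb R^m_+ ,$$
where $Y_i$ is continuous, starts at zero, is nondecreasing, and grows only when $Z_i=0$. Inequalities between vectors are componentwise. The following conditions are assumed for every RBM in this paper.

**Condition 1.1.** $R=I-Q$, where $Q$ has nonnegative entries and spectral radius less than one. In particular, $M:=R^{-1}$ has nonnegative entries.

**Condition 1.2.** $\Sigma$ is positive definite, and every coordinate of $b:=-M\theta$ is positive.

This is the stable Harrison–Reiman class [18], a subclass of the diffusions studied in [7]. In a network, $Q$ is the transposed routing matrix and $b_i$ is the spare capacity of station $i$. There is a unique invariant distribution $\nu$ [19], and the law of $Z(t)$ converges to it [8]. For $Z$ with law $\nu$, we call $W=MZ$ the *workload* and $T=\sum_iZ_i$ the *population*. We write
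$$\Gamma=M\Sigma M',\qquad \sigma_j=\Sigma_{jj}^{1/2}.$$
The triple $(b,\Gamma,Q)$ determines the RBM.

For a queueing network, $T$ denotes the steady state number of jobs. When arrivals are periodic, it is observed at a uniformly chosen time in a period. By Little's law, approximating $\mathbf ET$ is the same as approximating the mean sojourn time.

Input data are rational numbers written in binary. To approximate $x$ within the factor $c$ is to return a number in $[x/c,cx]$. The letter $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

### 1.1. Main Results and Numerical Scheme

The gap exponential time hypothesis, or Gap-ETH [14, 21], asserts that there are constants $c,\eta,D>0$ with the following property. Consider 3CNF formulas with $n$ variables and at most $Dn$ clauses. No randomized algorithm with running time $O(2^{cn})$ distinguishes the satisfiable ones from those in which every assignment violates at least a fraction $\eta$ of the clauses.

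**Theorem 1.1.** There is a constant $c_0>1$ such that approximating $\mathbf ET$ within the factor $c_0$ is NP-hard for each of the following classes:

(a) stable feedforward generalized Jackson networks with constant interarrival and service times, routing probabilities in $\{0,\frac12,1\}$, and at most three stations on each route;

(b) RBMs satisfying Conditions 1.1 and 1.2 that are Brownian models of feedforward generalized Jackson networks.

In either class, $T$ cannot be sampled within total variation distance $1/4$ in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Under Gap-ETH there is an $a>0$ such that neither task can be done in time $\mathrm{poly}(\text{input length})\cdot(1-\rho)^{-a}$. Here $\rho$ is the largest traffic intensity of the network.

The constant $c_0$ given by the proof is close to one. General covariance matrices give a much larger gap.

**Theorem 1.2.** For every constant $c$, it is NP-hard to approximate $\mathbf ET$ within the factor $c$ for RBMs satisfying Conditions 1.1 and 1.2. This holds even when the network consists of parallel tandem lines feeding one station. For every $a\in(0,1)$, polynomial time approximation within the factor $\exp((\log m)^{1-a})$ is impossible unless every problem in NP has a quasi-polynomial time algorithm.

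Thus, unless P = NP, no formula that can be evaluated in polynomial time is accurate to a bounded ratio on the Harrison–Reiman class.

In both reductions, jobs enter at a constant total rate and leave through a nearly deterministic station whose spare capacity $\varepsilon$ is exponentially small. The population is then close to the largest number of jobs held upstream during the last $1/\varepsilon$ units of time. A rare event upstream therefore determines the *typical* state of the whole network. In Theorem 1.1 the exponential decay rate of this rare event is explicit. The difficulty lies in its polynomial prefactor, whose degree is governed by the independence number of a graph.

The construction depends on the noise entering the last workload cancelling almost exactly. We measure such cancellation by
$$\chi=\sum_{i=1}^m\chi_i,\qquad \chi_i=\frac{(M\sigma)_i^2}{\Gamma_{ii}} .$$
The number $\chi$ does not involve the drift. For every $R$, we have $\chi\le m^2$ if $\Sigma$ has nonnegative entries, and $\chi\le m^2/\lambda$ if the correlation matrix has least eigenvalue $\lambda$ (Section 4.2).

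We now define the numerical scheme. For $x\in\mathbb R^m$, let $\Pi(x)=x+Ry$, where $y$ is the least nonnegative vector with $x+Ry\ge0$. Fix $\delta\in(0,1)$, and let $K\ge2$ be the least integer with $K\ge2\chi\delta^{-2}(1+\log K)$. Put
$$c_i=\frac{\delta b_i}{(M\sigma)_i},\qquad u_k=\frac{\log K}{K}\cdot\frac{k}{K-k},\quad 0\le k<K. \tag{1.1}$$
List the distinct numbers $u_k/c_i^2$ as $0=s_0<\dots<s_n$, and let $\lambda_k=s_{n-k+1}-s_{n-k}$. With independent standard normal vectors $U_k$, set
$$\hat Z_0=0,\qquad \hat Z_k=\Pi\big(\hat Z_{k-1}+\lambda_k\theta+\sqrt{\lambda_k}\,\Sigma^{1/2}U_k\big),\qquad \hat W=M\hat Z_n. \tag{1.2}$$
Each step is the Euler step of [7]. The step sizes are different, and only the last iterate is used. Nonuniform grids that control the relative bias of a one dimensional Brownian supremum appear in [4].

**Theorem 1.3.** The scheme (1.2) has $n\le mK=O(m\chi\delta^{-2}\log(2\chi/\delta))$ steps. Its output can be coupled with the stationary workload so that
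$$0\le\hat W\le W,\qquad \mathbf E(W-\hat W)\le2\delta\,\mathbf EW .$$
For every vector $a\ge0$, the average of $\lceil8\chi^2/\delta^2\rceil$ independent copies of $a\cdot\hat W$ approximates $\mathbf E(a\cdot W)$ with relative error at most $3\delta$, with probability at least $3/4$.

When the routing matrix is substochastic, the choice $a=R'\mathbf 1\ge0$ gives $a\cdot W=T$. The hard instances of Theorem 1.1(b) have $\chi=O(m^2(1-\rho)^{-2})$. Under Gap-ETH, therefore, a power of $\chi$ is necessary in the cost of approximating $\mathbf ET$, and by Theorem 1.3 a power of $\chi$ suffices.

Theorem 1.3 needs none of the three uniformity assumptions of [5], although its cost is higher than theirs when those assumptions hold. For an individual queue it gives $\mathbf E|Z_i-(\hat Z_n)_i|\le4\delta\,\mathbf EW_i$, since $Z=W-QW$ and $QW\le W$. We do not claim an error relative to $\mathbf EZ_i$. The proof constructs a path that dominates the workload, and uses neither a Lipschitz constant of the Skorokhod map nor a mixing estimate.

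Section 2 proves Theorems 1.1 and 1.2, and Section 3 proves Theorem 1.3. Section 4 treats the implementation of the scheme and the size of $\chi$. An estimate for Brownian bridges is given in the Appendix.

## 2. Proofs of Theorems 1.1 and 1.2

We use two standard facts from complexity theory. Write $\alpha(G)$ for the independence number of a graph $G$.

**(H1)** [1] For some $\eta\in(0,1)$, it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment violates at least a fraction $\eta$ of the clauses. Each clause may be assumed to contain three distinct variables.

**(H2)** [24, 3] For every $\eta>0$ there are $\eta'>0$ and a polynomial time map from 3CNF formulas to pairs $(G,k)$ with the following properties. The graph $G$ has maximum degree at most three, and its number of vertices $n\ge k$ is linear in the number of clauses. In the first case of (H1) we have $\alpha(G)\ge k$, and in the second $\alpha(G)\le k-\eta'n$.

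### 2.1. The Stationary Workload

We recall the least element property of the Skorokhod problem ([18]; [10, Chapter 7]). For a continuous input $x$ with $x(0)=0$, the regulator satisfies
$$y_i(t)=\sup_{u\le t}\,[(Qy)_i(u)-x_i(u)].$$
It is the least nonnegative nondecreasing path for which $x+Ry\ge0$.

As in Loynes' construction [20], we measure time backwards. From now on $B(s)$ is the driving noise accumulated over the time interval $[-s,0]$, and $\xi=MB$. Thus $\xi$ has covariance $\Gamma$. Call a continuous path $w$ *$b$-admissible* if
$$Rw(s)\ge0\quad\text{and}\quad s\mapsto w(s)+\xi(s)-bs\ \text{ is nonincreasing.}$$

Let $W^S(s)$ be the workload at time $-s$ of the RBM started from the origin at time $-S$. Multiplying the Skorokhod equation by $M$ shows that $W^S$ is the least $b$-admissible path on $[0,S]$. It therefore increases with $S$. Its limit $W(s)$ is stationary in $s$, and $W(0)$ has the law of $W$. Passing to the limit in the regulator equation gives the following.

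**Lemma 2.1.** Every $b$-admissible path on $[0,\infty)$ satisfies $w(0)\ge W(0)$. Moreover,
$$W_i(s)=\sup_{t\ge s}\big[(QW)_i(t)+\xi_i(t)-\xi_i(s)-b_i(t-s)\big]. \tag{2.1}$$

In our examples, the population will have the form
$$T=\sup_{s\ge0}\,[N(s)+\varepsilon\beta(s)-\varepsilon s],\qquad \varepsilon=e^{-\ell}<1. \tag{2.2}$$
Here $N\ge0$ is the upstream population, and $\beta$ is either a standard Brownian motion or zero. The variables $N_j=\sup_{j\le s<j+1}N(s)$, $j\ge0$, are identically distributed.

**Lemma 2.2.** Let $T$ be given by (2.2).

(i) If $0<\lambda\le2$ and $u=\lambda^{-1}\big(\ell+\log(4\lambda^{-1}\mathbf Ee^{\lambda N_0})\big)$, then $\mathbf E(T-u)^+\le1+1/\lambda$.

(ii) Let $\tau>0$. Suppose there are i.i.d. variables $V_j\le N(j\tau)$, $j\ge0$, with $\mathbf P(V_0\ge x)\ge\ell\tau\varepsilon$. Then $\mathbf P(T<x-2)\le2\varepsilon$.

*Proof.* Let $T'=\sup_j(N_j-\varepsilon j/2)$. Then $T\le T'+\varepsilon\sup_s(\beta(s)-s/2)$, and the last supremum has mean at most one. Also
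$$\mathbf Ee^{\lambda T'}\le\frac{\mathbf Ee^{\lambda N_0}}{1-e^{-\lambda\varepsilon/2}}\le\frac{4\,\mathbf Ee^{\lambda N_0}}{\lambda\varepsilon}=e^{\lambda u}.$$
Hence $\mathbf P(T'>u+z)\le e^{-\lambda z}$, which gives (i).

There are at least $1/(\varepsilon\tau)$ indices $j\ge0$ with $j\tau\le1/\varepsilon$. The probability that $V_j<x$ for all of them is at most $e^{-\ell}=\varepsilon$. By Doob's inequality, $\varepsilon|\beta|\le1$ on $[0,1/\varepsilon]$ with probability at least $1-\varepsilon$. This proves (ii). ∎

### 2.2. A Network Associated with a Graph

Let $G=(V,E)$ have $n$ vertices, maximum degree at most three, and independence number $\alpha$.

**The queueing network.** Create one *source* for each edge, and $3-\deg(v)$ private sources for each vertex $v$. Let $\mu\le3n$ be the number of sources. The network has three kinds of stations.

1. Each source is a station with interarrival time $1$ and service time $1/2$. The sources are synchronized so that all of them release a job at every integer time. An edge source sends the job to one of its two endpoints, chosen by a fair coin. A private source of $v$ sends it to $v$ or to station $0$, again by a fair coin.
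2. Each vertex is a station with service time $1/2$, which sends all its jobs to station $0$.
3. Station $0$ has service time $1/(\mu+\varepsilon)$, and jobs leave the network after it.

The traffic intensities are $1/2$, $3/4$ and $\mu/(\mu+\varepsilon)$. Loynes' construction, applied station by station, gives a steady state that is invariant under integer time shifts.

Let $A_v(k)$ be the number of jobs reaching $v$ at time $-k$. It is binomial with parameters $(3,1/2)$. For integer $t\ge0$, put $X_v(t)=\sum_{k=1}^t(A_v(k)-2)$. By Lindley's recursion, the number of jobs at the vertices just before the arrivals at time $-s$ is
$$N(s)=\sum_{v\in V}\sup_{t\ge s}\,[X_v(t)-X_v(s)] \tag{2.3}$$
for integer $s$. For other $s$, set $N(s)=N(\lfloor s\rfloor)$.

At time $-s$, the stations other than $0$ hold $N(s)+O(n)$ jobs. By conservation of jobs, the number of arrivals to station $0$ during $[-s,0]$ is
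$$\mu s+N(s)-N(0)+O(n).$$
The number of jobs at station $0$ at time $0$ is, to within one, the supremum over $s$ of these arrivals minus $(\mu+\varepsilon)s$. The total population changes by $O(n)$ during a period. It is therefore given by (2.2) with $\beta=0$, up to an error that is deterministically $O(n)$.

**The Brownian network.** Take coordinates $V\cup\{0\}$. Let $Q_{0v}=1$ for $v\in V$, with all other entries of $Q$ zero. Put $b_v=1/2$, $b_0=\varepsilon$, and
$$\xi_v=\tfrac12\Big(\beta_v+\sum_{e}\pm\beta_e\Big),\qquad \xi_0=\varepsilon\beta .$$
The sum is over the three sources of $v$. All the $\beta$'s are independent standard Brownian motions, and an edge source has opposite signs at its two endpoints. On $V$ we have $\Gamma=I-A_G/4$, where $A_G$ is the adjacency matrix. Thus $\Gamma$ is positive definite, and Conditions 1.1 and 1.2 hold.

This is the Brownian model [19, 25] of the network above, with service noise of variance $1/4$ per unit time added at the vertices and of variance $\varepsilon^2$ at station $0$. The sources, where no job ever waits, are omitted.

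Here $W_v=Z_v$ and $W_0=T$. By (2.1), formulas (2.2) and (2.3) hold for real times, with $X_v(t)=\xi_v(t)-t/2$.

**A common formula.** For $S\subseteq V$, let $e(S)$ be the number of edges with both ends in $S$. In both models,
$$\mathbf E\exp\Big(\lambda\sum_{v\in S}X_v(1)\Big)=\psi(\lambda)^{|S|}\,\omega(\lambda)^{e(S)}. \tag{2.4}$$
In the queueing network, $e(S)$ sources send their job into $S$ with certainty, and $3|S|-2e(S)$ do so with probability $1/2$. This gives
$$\psi(\lambda)=e^{-\lambda/2}\cosh^3(\lambda/2),\qquad \omega(\lambda)=\cosh^{-2}(\lambda/2).$$
In the Brownian network,
$$\psi(\lambda)=e^{\lambda(\lambda-1)/2},\qquad \omega(\lambda)=e^{-\lambda^2/4}.$$

Let $\gamma$ be the positive root of $\psi=1$. It equals $\log(2+\sqrt5)$ in the first model and $1$ in the second. In both, $\psi$ is convex and less than one on $(0,\gamma)$, and $\omega$ is decreasing and less than one on $(0,\infty)$.

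**Lemma 2.3.** In both models, for $\gamma/2\le\lambda<\gamma$,
$$\mathbf Ee^{\lambda N_0}\le C^n(1-\psi(\lambda))^{-\alpha}.$$

*Proof.* For $t\in\mathbb N_0^V$, put $X_t=\sum_vX_v(t_v)$. Apply (2.4) on the $k$th unit time interval with $S=\{v:t_v\ge k\}$. Independence of increments gives
$$\mathbf Ee^{\lambda X_t}=\prod_{v}\psi^{t_v}\prod_{uv\in E}\omega^{\min(t_u,t_v)}. \tag{2.5}$$

Order the vertices by $t_v$, breaking ties in a fixed way. The set $I(t)$ of vertices that exceed all their neighbors is independent. Every other vertex $v$ is the lower endpoint of some edge, and that edge contributes $\omega^{t_v}$ to (2.5). Distinct vertices use distinct edges. Thus (2.5) is at most
$$\prod_{v\in I(t)}\psi^{t_v}\prod_{v\notin I(t)}\omega^{t_v}.$$
There are at most $2^n$ possible sets $I(t)$, each of size at most $\alpha$. Summing geometric series, we obtain
$$\sum_t\mathbf Ee^{\lambda X_t}\le2^n(1-\omega(\gamma/2))^{-n}(1-\psi(\lambda))^{-\alpha}. \tag{2.6}$$
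In the queueing network $N_0=\max_tX_t$, so (2.6) proves the lemma.

In the Brownian network, let $O_v(k)=\max_{0\le u\le1}|X_v(k+u)-X_v(k)|$ and $F_t=\sum_v(O_v(0)+O_v(t_v))$. Then $N_0\le\sup_t(X_t+F_t)$.

Change measure by the density $e^{\lambda X_t}/\mathbf Ee^{\lambda X_t}$. The Brownian motions $\beta_v,\beta_e$ remain independent and acquire deterministic drifts bounded by one. So $F_t$ is at most $Cn$ plus a sum of oscillations of at most $4n$ independent standard Brownian motions over unit intervals. Each Brownian motion occurs in at most four of these terms. Independence and Hölder's inequality bound the new expectation of $e^{\lambda F_t}$ by $C^n$, uniformly in $t$. Hence $\mathbf Ee^{\lambda(X_t+F_t)}\le C^n\mathbf Ee^{\lambda X_t}$, and (2.6) applies again. ∎

The next estimate is the core of the reduction.

**Proposition 2.4.** In both models, if $\ell\ge2n$, then
$$\mathbf E\,\big|\gamma T-\ell-\alpha\log(\ell/n)\big|\le C(n+\log\ell).$$

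*Proof.* Errors of order $n$ are allowed, so we may take $T$ to be given by (2.2). Put $z=\ell+\alpha\log(\ell/n)$, and note that $\ell\le z\le2\ell$.

*Upper bound.* Take $\lambda=\gamma(1-n/\ell)$. By convexity,
$$1-\psi(\lambda)\ge2(1-\psi(\gamma/2))\,n/\ell .$$
Lemma 2.3 gives $\log\mathbf Ee^{\lambda N_0}\le\alpha\log(\ell/n)+Cn$. The number $u$ in Lemma 2.2(i) therefore satisfies
$$\gamma u\le(1+2n/\ell)(z+Cn)\le z+C'n .$$
It follows that $\mathbf E(\gamma T-z)^+=O(n)$.

*Lower bound.* Put $y=z-C_2(n+\log\ell)$, where $C_2$ is chosen below. If $y<\ell/2$, then $z\le2C_2(n+\log\ell)$, and the bound follows from $T\ge0$. Assume therefore that $y\ge\ell/2$.

Let $I$ be an independent set of size $\alpha$. The processes $X_v$, $v\in I$, share no source and are independent. In the Brownian network, $\sup_tX_v(t)$ is exponential with rate $\gamma$. In the queueing network $X_v$ has no upward jump larger than one, so the supremum is distributed as the integer part of such a variable.

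The maximal inequality for the supermartingale $e^{\gamma X_v/2}$ gives
$$\mathbf P\Big(\sup_{t\ge\tau}X_v(t)>0\Big)\le\psi(\gamma/2)^\tau .$$
Choose an absolute constant $C_1\ge1$ so that $\tau=\lceil C_1\ell\rceil$ satisfies $n\psi(\gamma/2)^\tau\le\varepsilon$. The variables
$$V_j=\sum_{v\in I}\ \sup_{0\le t\le\tau}[X_v(j\tau+t)-X_v(j\tau)]$$
are i.i.d., and $V_j\le N(j\tau)$. From the tail of the gamma distribution,
$$\mathbf P(V_0\ge y/\gamma-n)\ge e^{-y}\frac{y^{\alpha-1}}{(\alpha-1)!}-\varepsilon\ge e^{-y}\Big(\frac{\ell}{2n}\Big)^{\alpha-1}-\varepsilon\ge\varepsilon\big(e^{C_2n}2^{-n}\ell^{\,C_2-1}-1\big).$$
For a large enough absolute constant $C_2$, this is at least $\ell\tau\varepsilon$. By Lemma 2.2(ii), $\gamma T\ge y-\gamma(n+2)$ with probability at least $1-2\varepsilon$. Since $\varepsilon z$ is bounded, we obtain $\mathbf E(z-\gamma T)^+=O(n+\log\ell)$. ∎

**Proof of Theorem 1.1.** Let $(G,k)$ be as in (H2). Construct either network with $\varepsilon=2^{-Jn}$, where $J\ge3$ is a fixed integer. The construction takes polynomial time. Put $L=J\log2$, so that $\ell=Ln$. For $n\ge L$, Proposition 2.4 gives
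$$\mathbf E|\gamma T-Ln-\alpha\log L|\le C_3n,$$
where $C_3$ does not depend on $J$. Choose $J$ so that $\eta'\log L\ge30C_3$, and set
$$z=Ln+k\log L\le2Ln,\qquad g=\eta'n\log L .$$

If $\alpha\ge k$, then $\gamma\mathbf ET\ge z-g/30$. If $\alpha\le k-\eta'n$, then $\gamma\mathbf ET\le z-29g/30$. The ratio of these bounds is at least $1+\eta'\log L/(3L)$. Choose $c_0>1$ with $c_0^2$ smaller than this constant. An approximation within the factor $c_0$ then distinguishes the two cases of (H1).

By Markov's inequality, $\gamma T$ lies on the correct side of $z-g/2$ with probability at least $14/15$. A sample with total variation error $1/4$ therefore distinguishes the two cases with probability greater than $2/3$.

Finally, $(1-\rho)^{-1}\le4n2^{Jn}$, and $n$ is linear in the number of clauses. Take $\eta$ small enough to serve in both (H1) and Gap-ETH. For sufficiently small $a>0$, an algorithm with the stated running time contradicts Gap-ETH. ∎

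### 2.3. Proof of Theorem 1.2

Consider parallel tandem lines, each with $k$ stations and with $d$ stations in all, feeding a further station $0$. Write $(v,j)$ for station $j$ of line $v$. The nonzero entries of $Q$ are
$$Q_{(v,j),(v,j-1)}=1,\qquad Q_{0,(v,k)}=1.$$
On the lines, take $b=\mathbf 1$ and $\Gamma=I+\Gamma^0$, where $\Gamma^0$ is positive semidefinite. At station $0$, take $b_0=\varepsilon=2^{-d^3}$ and an independent noise $\xi_0=\varepsilon\beta$. Conditions 1.1 and 1.2 hold.

Again $W_0=T$, and (2.2) holds with $N(s)=\sum_vW_{(v,k)}(s)$. Iterating (2.1) gives
$$W_{(v,k)}(s)=\sup_{s=t_k\le\dots\le t_0}\Big\{\sum_{j=1}^k\big[\xi_{(v,j)}(t_{j-1})-\xi_{(v,j)}(t_j)\big]-(t_0-s)\Big\}. \tag{2.7}$$

A *selection* is a nonzero vector $p\in\{0,1\}^d$ with at most one nonzero entry in each line. Let $|p|$ be its number of nonzero entries, and put
$$\kappa=\max_p\frac{p'\Gamma p}{|p|}=1+\max_p\frac{p'\Gamma^0p}{|p|}.$$

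**Lemma 2.5.** If $d$ is sufficiently large and $\kappa\le e^d$, then $\kappa\ell/5\le\mathbf ET\le3\kappa\ell$.

*Proof.* For $s\in[0,1)$, round all times in (2.7) down to integers. This gives
$$N_0\le d+\sup_t\,(G_t-|t|+F_t).$$
Here $t$ ranges over integer arrays with $0=t_{v,k}\le\dots\le t_{v,0}$, and $|t|=\sum_vt_{v,0}$. The variable $G_t$ is the sum of the noise increments between the rounded times. The error $F_t$ is a sum of $2d$ terms of the form $\max_{0\le u\le1}|\xi_i(q+u)-\xi_i(q)|$.

On each unit time interval, $G_t$ uses the increments indexed by a selection, or no increments at all. Hence $\operatorname{Var}G_t\le\kappa|t|$. Take $\lambda=1/(2\kappa)$. Since $1\le\Gamma_{ii}\le\kappa$ on the lines, Hölder's inequality gives
$$\mathbf Ee^{2\lambda F_t}\le\mathbf E\exp\Big(2d\max_{[0,1]}|\beta|\Big)\le4e^{2d^2}.$$
By the Cauchy–Schwarz inequality,
$$\mathbf Ee^{\lambda(G_t-|t|+F_t)}\le2e^{d^2}e^{-\lambda|t|/2}.$$

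The number $|t|$ is the sum of $d$ unconstrained nonnegative integer gaps. Therefore
$$\sum_te^{-\lambda|t|/2}=(1-e^{-\lambda/2})^{-d}\le(8\kappa)^d,$$
and $\log\mathbf Ee^{\lambda N_0}=O(d^2)$. Since $\ell=d^3\log2$, Lemma 2.2(i) gives $\mathbf ET\le3\kappa\ell$.

For the lower bound, let $p$ attain $\kappa$. Put $x=\kappa\ell/4$ and $\tau=x/|p|$. In (2.7), give an interval of length $\tau$ to each selected station and length zero to all others. This shows that
$$N(j\tau)\ge V_j:=p\cdot\big(\xi((j+1)\tau)-\xi(j\tau)\big)-x .$$
The $V_j$ are independent normal variables with mean $-x$ and variance $\kappa x$. Thus, for large $d$,
$$\mathbf P(V_0\ge x)=\mathbf P\big(\beta(1)\ge\sqrt\ell\,\big)\ge e^{-2\ell/3}\ge\ell\tau\varepsilon .$$
Lemma 2.2(ii) gives $\mathbf ET\ge(1-2\varepsilon)(x-2)\ge\kappa\ell/5$. ∎

It remains to create a gap in $\kappa$. The quadratic form and the tensor argument that follow adapt ideas of Dinur and Steurer [15]. We give the details needed here.

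Take a formula as in (H1) with $n$ clauses, and let $d_x$ be the number of clauses containing the variable $x$. Index a vector $h\in\mathbb R^{7n}$ by pairs $(v,j)$, where $v$ is a clause and $j$ is one of its seven satisfying assignments. Define
$$(Hh)_v=\sum_jh_{vj},\qquad F(h)=\sum_x\frac1{d_x}\sum_{a\in\{0,1\}}\Big(\sum_{(v,j):\,j\text{ sets }x\text{ to }a}h_{vj}\Big)^2 .$$
Let $q=\lceil19/\eta\rceil$. With $\|\cdot\|$ the Euclidean norm, write
$$\|Ah\|^2=F(h)+\frac qn\Big(\sum_v(Hh)_v\Big)^2 .$$
The matrix $A$, with one row for each square on the right, has nonnegative entries. The matrix $A'A$ is rational, with entries at most $3+q$.

**Lemma 2.6.** If the formula is satisfiable, some selection $p$ has $\|Ap\|^2=(3+q)|p|$. If every assignment violates at least $\eta n$ clauses, then
$$\|Ah\|^2\le(3+q-\eta/2)\|Hh\|^2\qquad\text{for all }h\ge0 .$$

*Proof.* For the first claim, select in each clause the restriction of a satisfying assignment. Then $|p|=n$ and $F(p)=\sum_xd_x=3n$.

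For the second, the Cauchy–Schwarz inequality gives $F(h)\le3\|Hh\|^2$ for every $h\ge0$.

Suppose next that $\pi\ge0$ and $H\pi=\mathbf 1$. For each $x$, the two inner sums in $F(\pi)$ add up to $d_x$. So the contribution of $x$ is at most the larger of them. Assign to $x$ a value attaining this larger sum. Then
$$F(\pi)\le\sum_{v,j}\pi_{vj}\,\#\{x\in v:\ j\text{ agrees with the assignment at }x\}.$$
In a clause that the assignment violates, every $j$ disagrees with it somewhere. Hence $F(\pi)\le(3-\eta)n$.

For general $h\ge0$, write $h_{vj}=y_v\pi_{vj}$ with $y=Hh$ and $\pi$ as above. Let $\bar y$ and $s^2$ be the mean and variance of the numbers $y_v$. The function $\sqrt F$ is a seminorm and is monotone on nonnegative vectors. Since $y_v\le\bar y+|y_v-\bar y|$,
$$\sqrt{F(h)}\le\sqrt{(3-\eta)n}\;\bar y+\sqrt{3n}\;s .$$
Using $(u+w)^2\le(1+\eta/6)u^2+(1+6/\eta)w^2$, we obtain
$$\|Ah\|^2\le(3+q-\eta/2)\,n\bar y^2+(3+18/\eta)\,ns^2\le(3+q-\eta/2)\|y\|^2. \qquad∎$$

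**Proof of Theorem 1.2.** For an integer $r\ge1$, take $n^r$ lines of length $7^r$, so that $d=(7n)^r$. Put $\Gamma^0=(A'A)^{\otimes r}$. For large $n$ we have $\kappa\le1+d(3+q)^r\le e^d$.

If the formula is satisfiable, the tensor power of the selection in Lemma 2.6 gives $\kappa\ge(3+q)^r$.

In the other case, let $D$ be any matrix with nonnegative entries. Applying Lemma 2.6 once for each row of $D$ gives
$$\|(A\otimes D)h\|^2\le(3+q-\eta/2)\|(H\otimes D)h\|^2,\qquad h\ge0 .$$
We may therefore replace the $r$ factors $A$ by $H$, one at a time. Every selection satisfies $\|H^{\otimes r}p\|^2=|p|$, so $\kappa\le2(3+q-\eta/2)^r$.

By Lemma 2.5, the values of $\mathbf ET$ in the two cases are separated by a factor of at least
$$\frac1{30}\Big(\frac{3+q}{3+q-\eta/2}\Big)^r .$$
For constant $r$ the reduction takes polynomial time, and this factor can be made as large as we wish. For $r=\lceil(\log n)^{2/a}\rceil$ it takes quasi-polynomial time. Since $m=d+1$, we then have $(\log m)^{1-a}=o(r)$, which proves the second assertion. ∎

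## 3. Proof of Theorem 1.3

We keep the backward time notation of Section 2.1 and write $W=W(0)$. Let $e_i$ be the $i$th unit vector, and put $h^i=Me_i/M_{ii}$. Then $h^i\ge e_i$, $h^i_i=1$ and $Rh^i=e_i/M_{ii}\ge0$.

**Lemma 3.1.** If $Rw\ge0$, then $w\ge w_ih^i$ for each $i$. Moreover,
$$\mathbf EW\ge\frac{\Gamma_{ii}}{2b_i}\,h^i. \tag{3.1}$$

*Proof.* The vector $u=w-w_ih^i$ satisfies $u_i=0$ and $(Ru)_j\ge0$ for $j\ne i$. Every principal submatrix of $R$ has a nonnegative inverse, so $u\ge0$.

By (2.1), $W_i\ge\sup_s(\xi_i(s)-b_is)$, and this supremum has mean $\Gamma_{ii}/(2b_i)$. Apply the first assertion to $W$ and take expectations. ∎

The next lemma builds a correction that absorbs a discretization error at the price of some extra capacity.

**Lemma 3.2.** Let $a\in(0,\infty)^m$ and $c_i=a_i/(M\sigma)_i$. Let $f:[0,\infty)\to\mathbb R^m$ be continuous with $f(0)=0$, and suppose that all the numbers
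$$D_{ij}=\sup_{s\ge0}\,[f_j(s)/\sigma_j-c_is],\qquad r_i=\sum_jM_{ij}\sigma_jD_{ij}$$
are finite. Then there is a continuous path $\Phi$ such that
$$R\Phi\ge f,\qquad \Phi(s)-as\ \text{ is nonincreasing},\qquad \Phi(0)\le\sum_ir_ih^i .$$

*Proof.* The function $\phi_j(s)=\sigma_j\min_i(D_{ij}+c_is)$ is nonnegative, concave and at least $f_j$. Put
$$g_i(s)=(M\phi)_i(s)-a_is .$$
Then $g_i$ is concave and $g_i(0)\ge0$. The choice of $c_i$ gives $g_i\le r_i$. Define
$$k_i(s)=\sup_{u\ge0}\,[g_i(s+u)-g_i(s)]\ge0,\qquad \Phi=M\phi+\sum_ik_ih^i .$$

Since $Rh^i\ge0$, we have $R\Phi\ge\phi\ge f$.

By concavity, $k_i$ is nonincreasing. So is $g_i(s)+k_i(s)=\sup_{t\ge s}g_i(t)$. Therefore
$$\Phi_i(s)-a_is=g_i(s)+k_i(s)+\sum_{l\ne i}k_l(s)h^l_i$$
is nonincreasing.

Finally, $M\phi(0)=\sum_ig_i(0)e_i\le\sum_ig_i(0)h^i$, and $g_i(0)+k_i(0)\le r_i$. This gives the bound on $\Phi(0)$. ∎

**Lemma 3.3.** For every $l$, $\ \|W_l\|_{L^2}\le\sqrt2\,\chi\,\mathbf EW_l<\infty$.

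*Proof.* Apply Lemma 3.2 with $a=b$ and $f=B$. The path $\Phi-\xi$ is $b$-admissible, so $W\le\sum_ir_ih^i$ by Lemma 2.1. Here $D_{ij}$ is exponential with mean $1/(2c_i)$. Hence
$$\|r_i\|_{L^2}\le\sqrt2\,\frac{(M\sigma)_i^2}{2b_i}=\sqrt2\,\chi_i\,\frac{\Gamma_{ii}}{2b_i}.$$
The triangle inequality and (3.1) finish the proof. ∎

**Proof of Theorem 1.3.** The bound on $n$ follows from the definition of $K$.

Realize the noise in step $k$ of (1.2) as $B(s_{n-k+1})-B(s_{n-k})$, and write $\hat W(s_{n-k})=M\hat Z_k$. Then $\hat W(s_n)=0$, and $\hat W(s_k)$ is the least vector $w$ satisfying
$$Rw\ge0,\qquad w+\xi(s_k)-bs_k\ge\hat W(s_{k+1})+\xi(s_{k+1})-bs_{k+1}. \tag{3.2}$$
Since $W^{s_n}$ is $b$-admissible, downward induction on $k$ gives $\hat W(s_k)\le W^{s_n}(s_k)$. In particular, $0\le\hat W\le W$.

For the opposite bound, extend $\hat W(\cdot)$ linearly between grid points, and by zero after $s_n$. Let $\bar B$ be the linear interpolation of $B$ on the grid, kept constant after $s_n$. By (3.2), $R\hat W(s)\ge0$, and $\hat W(s)+M\bar B(s)-bs$ is nonincreasing.

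Apply Lemma 3.2 with $a=\delta b$ and $f=B-\bar B$. The numbers $c_i$ are then those of (1.1). Define
$$w(s)=\hat W(s)-Mf(s)+\Phi(s).$$
We have $Rw\ge0$, and
$$w(s)+\xi(s)-(1+\delta)bs=\big[\hat W(s)+M\bar B(s)-bs\big]+\big[\Phi(s)-\delta bs\big]$$
is nonincreasing. Thus $w$ is $(1+\delta)b$-admissible.

By Brownian scaling, the stationary workload with spare capacity $(1+\delta)b$ has the law of $W/(1+\delta)$. Lemma 2.1 therefore gives
$$\frac{\mathbf EW}{1+\delta}\le\mathbf E\hat W+\sum_i(\mathbf Er_i)\,h^i. \tag{3.3}$$

By Lemma A.1, $\mathbf ED_{ij}\le(1+\log K)/(c_iK)$. Hence
$$\mathbf Er_i\le\frac{(M\sigma)_i^2}{\delta b_i}\cdot\frac{1+\log K}{K}=\frac{2\chi_i(1+\log K)}{\delta K}\cdot\frac{\Gamma_{ii}}{2b_i}.$$
By (3.1) and the choice of $K$, the sum in (3.3) is at most $\delta\,\mathbf EW$. It follows that $\mathbf E\hat W\ge(1-2\delta)\mathbf EW$.

Finally, let $a\ge0$ be the vector in the statement of the theorem. Lemma 3.3 gives $\operatorname{Var}(a\cdot\hat W)\le2\chi^2(\mathbf E\,a\cdot W)^2$. By Chebyshev's inequality, the stated average lies within $\delta\,\mathbf E(a\cdot W)$ of its mean with probability at least $3/4$. Adding the bias proves the last assertion. ∎

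## 4. Implementation and Examples

### 4.1. Evaluation of the Euler Step

The vector $\Pi(x)$ is obtained from a linear complementarity problem with the M-matrix $R$. Chandrasekaran's method [9] finds it by solving at most $m$ linear systems.

This is the step used in [7], which evaluates the Skorokhod map of the path $x+tv$ at $t=1$. Indeed, for $x\ge0$, let $y(t)$ be the least nonnegative vector with $x+tv+Ry(t)\ge0$. Its coordinates are convex in $t$ and vanish at zero, so they are nondecreasing. By the least element property, $y$ is the regulator.

The estimator in Theorem 1.3 thus uses $\mathrm{poly}(m,\chi,1/\delta)$ arithmetic operations and normal variables.

Rounding causes no difficulty. The map $w\mapsto M\Pi(Rw)$ sends $w$ to the least $w'\ge w$ with $Rw'\ge0$. Since $RM\mathbf 1\ge0$, it is nonexpansive in the norm $\max_i|w_i|/(M\mathbf 1)_i$. Errors made in successive steps therefore only add. The entries of $M$ and the reciprocals of the lower bounds $\Gamma_{ii}/(2b_i)$ for $\mathbf EW_i$ are at most exponential in a polynomial of the input length. So polynomially many bits suffice.

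### 4.2. The Size of $\chi$

**Nonnegative or well conditioned correlations.** Suppose that $u'\Sigma u\ge\lambda\sum_j\sigma_j^2u_j^2$ for all $u\ge0$. This holds with $\lambda=1$ when $\Sigma$ has nonnegative entries. It always holds when $\lambda$ is the least eigenvalue of the correlation matrix. Taking $u$ to be the $i$th row of $M$ gives
$$\Gamma_{ii}\ge\lambda\sum_jM_{ij}^2\sigma_j^2\ge\frac{\lambda}{m}(M\sigma)_i^2 .$$
Hence $\chi\le m^2/\lambda$, whatever the routing matrix.

**Brownian models of generalized Jackson networks.** Let $p_j>0$ be the throughputs and $\Lambda=\operatorname{diag}(p)$. With exponential interarrival and service times, the covariance is $\Sigma^0=R\Lambda+\Lambda R'$. If all squared coefficients of variation lie in $[1/c,c]$, then $\Sigma^0/c\preceq\Sigma\preceq c\Sigma^0$. Consequently,
$$\sigma_j^2\le2cp_j,\qquad \Gamma_{ii}\ge2M_{ii}p_i/c .$$
The entry $M_{ij}$ is the expected number of visits to $i$ by a job starting at $j$, so $M_{ij}\le M_{ii}$. Since $Rp\ge0$, Lemma 3.1 gives $M_{ij}p_j\le M_{jj}p_i$. Thus $M_{ij}^2p_j\le M_{ii}M_{jj}p_i$, and
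$$\chi\le c^2m^2\operatorname{tr}M .$$
For a feedforward network this bound is $c^2m^3$, at all loads.

**The hard instances.** In the Brownian network of Section 2.2, we have $\chi_v=1$ for each vertex, $(M\sigma)_0\le3n$ and $\Gamma_{00}=\varepsilon^2$. Hence $\chi\le n+9n^2/\varepsilon^2$. Since $1-\rho\le\varepsilon$, this gives the bound quoted after Theorem 1.3.

## Appendix

**Lemma A.1.** Let $\beta$ be a standard Brownian motion, $c>0$, and $u_k$ as in (1.1). Let $\bar\beta$ interpolate $\beta$ linearly on a finite grid containing the points $u_k/c^2$, $0\le k<K$, and remain constant after the last grid point. Then
$$\mathbf E\sup_{s\ge0}\,[\beta(s)-\bar\beta(s)-cs]\le\frac{1+\log K}{cK}.$$

*Proof.* By scaling, assume $c=1$. The interpolation error on a coarse grid equals the error on a finer grid plus an independent centered process. By Jensen's inequality, it suffices to treat the grid $\{u_k\}$ itself.

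Put $x=(\log K)/K$, so that $x+u_k=xK/(K-k)$. With $\Delta_k=u_{k+1}-u_k$, we have
$$(x+u_k)(x+u_{k+1})/\Delta_k=Kx .$$
On $[u_k,u_{k+1}]$ the error is a Brownian bridge. For $z\ge0$, the probability that it crosses the line $x+z+s$ is, by the standard formula [22],
$$\exp\Big(-\frac{2(x+z+u_k)(x+z+u_{k+1})}{\Delta_k}\Big)\le e^{-2Kx-2z}.$$
After $u_{K-1}$ the error is a Brownian motion, and the crossing probability is $e^{-2(x+z+u_{K-1})}=e^{-2Kx-2z}$.

Adding over the $K$ intervals, the supremum exceeds $x+z$ with probability at most $e^{-2z}/K$. Its mean is therefore at most $x+1/(2K)$. ∎

## References

[1] S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy (1998), Proof verification and the hardness of approximation problems, *J. ACM* 45: 501–555.

[2] S. Banerjee and A. Budhiraja (2020), Parameter and dimension dependence of convergence rates to stationarity for reflecting Brownian motions, *Ann. Appl. Probab.* 30: 2005–2029.

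[3] P. Berman and T. Fujito (1999), On approximation properties of the independent set problem for low degree graphs, *Theory Comput. Syst.* 32: 115–132.

[4] K. Bisewski, D. Crommelin and M. Mandjes (2017), Controlling the time discretization bias for the supremum of Brownian motion, arXiv:1705.06567.

[5] J. Blanchet, X. Chen, P. Glynn and N. Si (2021), Efficient steady-state simulation of high-dimensional stochastic networks, *Stochastic Systems* 11: 174–192.

[6] A. Bouillard, L. Jouhet and É. Thierry (2010), Tight performance bounds in the worst-case analysis of feed-forward networks, *Proc. IEEE INFOCOM*.

[7] A. Budhiraja, J. Chen and S. Rubenthaler (2014), A numerical scheme for invariant distributions of constrained diffusions, *Math. Oper. Res.* 39: 262–289.

[8] A. Budhiraja and C. Lee (2007), Long time asymptotics for constrained diffusions in polyhedral domains, *Stoch. Proc. Appl.* 117: 1014–1036.

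[9] R. Chandrasekaran (1970), A special case of the complementary pivot problem, *Opsearch* 7: 263–268.

[10] H. Chen and D. D. Yao (2001), *Fundamentals of Queueing Networks*, Springer.

[11] J. G. Dai and J. M. Harrison (1992), Reflected Brownian motion in an orthant: Numerical methods for steady-state analysis, *Ann. Appl. Probab.* 2: 65–86.

[12] J. G. Dai, P. Glynn and Y. Xu (2023), Asymptotic product-form steady-state for generalized Jackson networks in multi-scale heavy traffic, arXiv:2304.01499.

[13] J. G. Dai and Z. Zhang (2026), Deep learning method for stationary distribution of reflected Brownian motion, arXiv:2607.08091.

[14] I. Dinur (2016), Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover, ECCC TR16-128.

[15] I. Dinur and D. Steurer (2014), Analytical approach to parallel repetition, *Proc. 46th STOC*: 624–633.

[16] D. Gamarnik (2007), On the undecidability of computing stationary distributions and large deviation rates for constrained random walks, *Math. Oper. Res.* 32: 257–265.

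[17] D. Gamarnik and A. Zeevi (2006), Validity of heavy traffic steady-state approximations in generalized Jackson networks, *Ann. Appl. Probab.* 16: 56–90.

[18] J. M. Harrison and M. I. Reiman (1981), Reflected Brownian motion on an orthant, *Ann. Probab.* 9: 302–308.

[19] J. M. Harrison and R. J. Williams (1987), Brownian models of open queueing networks with homogeneous customer populations, *Stochastics* 22: 77–115.

[20] R. M. Loynes (1962), The stability of a queue with non-independent inter-arrival and service times, *Proc. Cambridge Philos. Soc.* 58: 497–520.

[21] P. Manurangsi and P. Raghavendra (2017), A birthday repetition theorem and complexity of approximating dense CSPs, *Proc. 44th ICALP*.

[22] I. Karatzas and S. E. Shreve (1991), *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, Section 4.3.

[23] C. H. Papadimitriou and J. N. Tsitsiklis (1999), The complexity of optimal queuing network control, *Math. Oper. Res.* 24: 293–305.

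[24] C. H. Papadimitriou and M. Yannakakis (1991), Optimization, approximation, and complexity classes, *J. Comput. System Sci.* 43: 425–440.

[25] M. I. Reiman (1984), Open queueing networks in heavy traffic, *Math. Oper. Res.* 9: 441–458.

[26] W. Whitt (1983), The queueing network analyzer, *Bell System Tech. J.* 62: 2779–2815.

[27] W. Whitt (1989), Planning queueing simulations, *Management Sci.* 35: 1341–1366.

[28] W. Whitt and W. You (2020), A robust queueing network analyzer based on indices of dispersion, arXiv:2003.11174.
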